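\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\X}{\mathbf{X}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The flattest theta functions in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Abrikosov's minimization problem for theta functions in the limit of large dimension, for all convex energies at once. No theta function is asymptotically flatter than a complex Gaussian, and the Riemann theta function of a typical principally polarized abelian variety attains this bound. In particular, the minimum on $\Ag$ of the invariant $I(A,\Theta)$ of Bost and Autissier is $\gamma/2+O(g^{-1}\log g)$, where $\gamma$ is Euler's constant.
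\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a complex abelian variety of dimension $g$, and let $\mathcal{L}$ be an ample line bundle on $A$ with a hermitian metric of translation-invariant curvature. A nonzero section $s$ of $\mathcal{L}$ defines a density
\begin{equation}\label{eq:rho}
  \rho:=\|s\|^2\Big/\int_A\|s\|^2
\end{equation}
with respect to the Haar probability measure. In suitable linear coordinates on the universal cover, $\rho(z)=|F(z)|^2e^{-\pi|z|^2}$ for a theta function $F$. Since $\rho$ vanishes along a divisor, it cannot be constant. Its distance from being so is measured by the \emph{energies}
\begin{equation}\label{eq:energy}
  \int_A\Phi(\rho),\qquad \Phi\text{ convex}.
\end{equation}

The problem of minimizing \eqref{eq:energy} arises in two subjects.
\begin{itemize}
\item For $g=1$ and $\Phi(x)=x^2$, it is Abrikosov's problem on the arrangement of vortices in a superconductor \cite{Abr,ABN}. Among principal polarizations, the hexagonal lattice is optimal \cite{Mon}, with energy $1.159\ldots$. See \cite{Ratio} for recent work on this energy and \cite{NV} for other choices of $\Phi$.
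\item For a principal polarization $\Theta$ and $\Phi(x)=-\frac12\log x$, the energy is the invariant
\[
  I(A,\Theta):=-\int_A\log\|s\|+\frac12\log\int_A\|s\|^2 .
\]
It is the archimedean term in Bost's lower bound for the Faltings height (see \cite[\S8]{GR}). It plays the same role in the formula of Autissier \cite{Aut1} and de Jong--Shokrieh \cite{dJS} relating that height to the N\'eron--Tate height of $\Theta$.
\end{itemize}

Write $I_g$ for the infimum of $I$ on the moduli space $\Ag$ of principally polarized abelian varieties. One has $I_1=0.085\ldots$, and $I$ is additive on products, so $I_g\leq gI_1$. Autissier showed that $I_g>0$ \cite{Aut1}, and that $I$ is large when $A$ has a very short period \cite{Aut2}. As far as we know, it has remained open whether $I_g$ is bounded, and whether it is bounded away from zero. We begin with the special case of our results that answers both questions. Integrals over $\Ag$ refer to the invariant probability measure.

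\begin{theorem}\label{thm:I}
Let $\gamma=0.577\ldots$ be Euler's constant. For $g\geq5$,
\[
  I_g=\frac{\gamma}{2}+O\Big(\frac{\log g}{g}\Big)
  \qquad\text{and}\qquad
  \int_{\Ag}\Big|I-\frac{\gamma}{2}\Big|\ll\frac{\log g}{g}.
\]
\end{theorem}

The number $\gamma/2=0.288\ldots$ is the value that $I$ would take if the values of $s$ were complex Gaussian. In dimension one, a regular arrangement of zeros is much better than Gaussian behavior: compare $0.085$ with $0.288$, or $1.159$ with $2$. We will see that this advantage disappears as $g\to\infty$, whatever the polarization, the section and the energy.

One case of this phenomenon is known. For a principal polarization, $\int_A\rho^2$ is the sum of $e^{-\pi|\lambda|^2}$ over the period lattice. Linear programming bounds apply to such sums. They give the minimum for $g=4$ and $g=12$ \cite{CKMRV}, and a theorem of Cohn and de Courcy-Ireland \cite{CdCI} shows that the minimum tends to $2$. That method needs the energy to be a sum over pairs of lattice points, which is special to $\Phi(x)=x^2$. Our argument has three steps.
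\begin{enumerate}
\item If $f$ is an entire function vanishing at the origin and $Z$ is a complex Gaussian vector, then $|f(Z)|^2$ is at least as spread out as an exponential variable with the same mean. We reduce this to one variable by a decomposition of Gaussian measure due to Klartag \cite{Kla}, which rests on Eldan's stochastic localization \cite{Eld}.
\item At distance about $\sqrt{\log g}$ from a random base point, a theta function is so much larger in mean square than at the base point that it may be treated as vanishing there. Step (1) then bounds every energy from below.
\item For the matching upper bound, we expand $|\theta|^2$ as a lattice sum and average over $\Ag$. Siegel's mean value formula supplies the variance estimate needed for Stein's method, which we use in the way introduced by Meckes \cite{Mec} for Laplace eigenfunctions. The singularity of the logarithm is handled by a separate bound, uniform in $g$.
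\end{enumerate}

\begin{remark}
Our results are asymptotic. They do not identify the minimizer in any fixed dimension, and we do not claim that the error term in Theorem~\ref{thm:I} is optimal.
\end{remark}

The general statements are in \S\ref{sec:main}, and \S\ref{sec:sketch} explains where Euler's constant comes from. We prepare the analysis on $\C^n$ in \S\ref{sec:local} and that on $\Ag$ in \S\ref{sec:global}. The theorems are proved in \S\ref{sec:proofs}.

\section{Statements of main results}\label{sec:main}

Throughout, $T$ is an exponential random variable of mean one, that is, the squared modulus of a standard complex Gaussian. Thus $\E\log T=-\gamma$ and $\E(T-t)_+=e^{-t}$. For a random variable $\rho\geq0$ of mean one, set
\[
  \delta_\rho(t):=\E(\rho-t)_+-e^{-t}=\E\min(T,t)-\E\min(\rho,t)\qquad(t>0).
\]
The inequality $\delta_\rho\geq0$ says that $\rho$ dominates $T$ in the convex order.

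Call a random entire function $F$ on $\C^g$ a \emph{stationary field} if the law of $|F(z)|^2e^{-\pi|z|^2}$ has mean one and does not depend on $z$. A random variable $\rho$ with this law is called its \emph{intensity}. Every density \eqref{eq:rho}, viewed as a random variable on $A$, is an intensity. Indeed, for $x$ uniform in a fundamental domain, the function
\begin{equation}\label{eq:translate}
  F_x(z):=F(x+z)\,e^{-\pi\langle z,x\rangle-\pi|x|^2/2}
\end{equation}
satisfies $|F_x(z)|^2e^{-\pi|z|^2}=\rho(x+z)$.

\begin{theorem}\label{thm:universal}
Let $\rho$ be the intensity of a stationary field on $\C^g$, where $g\geq2$. With absolute implied constants,
\begin{align}
  \delta_\rho(t)&\geq-O(g^{-1}\log g)\qquad\text{for all }t>0,\label{eq:order}\\
  \E\log\rho&\leq-\gamma+O(g^{-1}\log g),\label{eq:log}\\
  \int_0^\infty|\delta_\rho(t)|\,dt&\leq\tfrac12\,\E\rho^2-1+O\big(g^{-1}(\log g)^2\big).\label{eq:fourth}
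\end{align}
\end{theorem}

By \eqref{eq:fourth}, a sequence of intensities with $g\to\infty$ and $\E\rho^2\to2$ converges in law to $T$. This is an analogue of the fourth moment theorem of Nualart and Peccati \cite{NP}.

\begin{remark}
Theorem~\ref{thm:universal} also covers aperiodic configurations. Suppose that $F$ is entire, and that $|F(z)|^2e^{-\pi|z|^2}$ is bounded and has a limiting distribution of mean one over large balls. The functions \eqref{eq:translate} then form a normal family. If $x$ is uniform in a ball of growing radius, then any weak limit of the laws of $F_x$ is a stationary field whose intensity has that distribution.
\end{remark}

Call a convex function $\Phi:(0,\infty)\to\R$ \emph{admissible} if $\int_0^\infty|\Phi(x)|e^{-cx}\,dx<\infty$ for some $c<1$. We set $\Phi(0):=\Phi(0^+)\in(-\infty,\infty]$. Let $m_g(\Phi)$ be the infimum of \eqref{eq:energy} over all triples $(A,\mathcal{L},s)$ of dimension $g$.

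\begin{theorem}\label{thm:energy}
For every admissible $\Phi$,
\[
  \lim_{g\to\infty}m_g(\Phi)=\E\Phi(T)=\int_0^\infty\Phi(x)e^{-x}\,dx .
\]
If $|\Phi(x)|\ll x^2+|\log x|$, then typical principal polarizations attain this limit:
\[
  \int_{\Ag}\Big|\int_A\Phi(\rho)-\E\Phi(T)\Big|\longrightarrow0 .
\]
\end{theorem}

For example, $m_g(x^p)\to\Gamma(p+1)$ for each $p\geq1$, and $m_g(x\log x)\to1-\gamma$.

We turn to heights. Let $(A,\Theta)$ be a principally polarized abelian variety over $\overline{\Q}$, with $\Theta$ a symmetric theta divisor. Write $h_F(A)$ for its stable Faltings height and $h'(\Theta)$ for the N\'eron--Tate height of $\Theta$, both normalized as in \cite{dJS}. By \cite{Aut1,dJS}, one has $h_F(A)\geq2g\,h'(\Theta)-g\log(\pi\sqrt2)$. We find the best constant in this inequality, up to an error tending to zero.

\begin{theorem}\label{thm:height}
For $g\geq5$,
\[
  \inf_{(A,\Theta)\in\Ag(\overline{\Q})}\big(h_F(A)-2g\,h'(\Theta)\big)
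  =-g\log(\pi\sqrt2)+\gamma+O(g^{-1}\log g).
\]
\end{theorem}

Finally, the lower bound for energies extends to curved spaces.

\begin{theorem}\label{thm:curved}
Let $\Phi$ be admissible, and integrate against invariant probability measures.
\begin{enumerate}
\item[(i)] Let $P$ run over the homogeneous polynomials of degree $k$ on $\C^{g+1}$ with $\int|P|^2=1$ on the unit sphere. As $g\to\infty$, the infimum of $\int\Phi(|P|^2)$ tends to $\E\Phi(T)$, uniformly in $k\geq1$.
\item[(ii)] Let $\varphi$ be a Siegel cusp form of integral weight $k\geq1$ for a subgroup of finite index in $\Sp_{2g}(\Z)$, scaled so that $\rho:=(\det\Im\tau)^k|\varphi(\tau)|^2$ has mean one. Then $\int\Phi(\rho)\geq\E\Phi(T)-o(1)$ as $g\to\infty$, uniformly in the form, the weight and the subgroup.
\end{enumerate}
\end{theorem}

The \emph{supremum} in (i) was found by Lieb and Solovej \cite{LS}. Taking $\Phi(x)=x\log x$ in (i) shows that the largest Wehrl entropy of a pure state in $\operatorname{Sym}^k\C^{g+1}$ is $\log\binom{g+k}{k}-1+\gamma+o(1)$.

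\section{Sketch of proof for the logarithmic energy}\label{sec:sketch}

This section is informal and is not used later. Let $\zeta$ be a standard complex Gaussian, and let $f(\zeta)=\zeta f_1(\zeta)$ be entire. Since $\E|\zeta|^{2j}=j!$ is nondecreasing in $j$, comparison of Taylor coefficients gives $\E|f_1|^2\leq\E|f|^2$. By Jensen's inequality,
\begin{equation}\label{eq:toy}
  \E\log|f|^2=-\gamma+\E\log|f_1|^2\leq-\gamma+\log\E|f|^2 .
\end{equation}
Thus a zero at the center improves Jensen's inequality by $\gamma$. Klartag's theorem expresses Gaussian measure on $\C^g$ as a mixture of one-dimensional Gaussians centered on any given smooth hypersurface through the origin. It follows that \eqref{eq:toy} holds in every dimension.

Now let $F$ be a stationary field, and sample it at a Gaussian point with variance $\sigma/\pi$ in each coordinate. We would like to apply \eqref{eq:toy} to $F-F(0)$, and two errors arise. The weight $e^{-\pi|z|^2}$ costs only $O(\sigma)$, because it is seen along one complex line at a time. Subtracting $F(0)$ costs $(1+\sigma)^{-g}$ in mean square, because there all $g$ coordinates contribute. Both errors are small when $\sigma$ is a suitable multiple of $g^{-1}\log g$.

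For the converse, Siegel's formula shows that $\int_A\rho^2$ has mean exactly $2=\E T^2$ over $\Ag$. A variable that dominates $T$ in the convex order and has the same second moment has the same law as $T$. So the lower bound forces a typical Riemann theta function to be nearly Gaussian. It remains to quantify this and to control the set where $\rho$ is small.

\section{Local preliminaries}\label{sec:local}

\subsection{Notation}
We write $Z$ for a random vector in $\C^n$ with density $\pi^{-n}e^{-|z|^2}$, and $\zeta$ for the case $n=1$. A \emph{test function} is a concave, nondecreasing, Lipschitz function $\phi:[0,\infty)\to\R$. Its right derivative $\phi'$ is bounded, nonnegative and nonincreasing.

\subsection{Convex functions}

\begin{lemma}\label{lem:fatou}
Let $\rho_j\geq0$ have mean one, and suppose that $\liminf_j\delta_{\rho_j}(t)\geq0$ for each $t>0$. Then $\liminf_j\E\Phi(\rho_j)\geq\E\Phi(T)$ for every admissible $\Phi$.
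\end{lemma}

\begin{proof}
Put $\kappa_t(x):=(t-x)_+$ for $t\leq1$ and $\kappa_t(x):=(x-t)_+$ for $t>1$. Up to an affine function, $\Phi$ equals $\int\kappa_t\,d\nu(t)$, where $\nu:=\Phi''$ is a positive measure on $(0,\infty)$. Since $\rho_j$ and $T$ have the same mean, $\E\kappa_t(\rho_j)=\E\kappa_t(T)+\delta_{\rho_j}(t)$. The left side is nonnegative, so Fatou's lemma applies.
\end{proof}

\subsection{An inequality in one variable}

\begin{lemma}\label{lem:one-variable}
Let $H\geq0$ be subharmonic on $\C$, and let $\sigma\geq0$. Suppose that $R:=|\zeta|^2e^{-\sigma|\zeta|^2}H(\zeta)$ has finite mean $m$. Then every test function satisfies
\[
  \E\phi(R)\leq\E\phi\big((1+\sigma)^2mT\big).
\]
\end{lemma}

\begin{proof}
Take $T=|\zeta|^2$ and $c:=(1+\sigma)^2m$. Concavity gives $\phi(R)\leq\phi(cT)+\phi'(cT)(R-cT)$, so it is enough to show that
\[
  \E[\phi'(cT)R]\leq c\,\E[\phi'(cT)T].
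\]
Let $\bar H(t)$ be the mean of $H$ on the circle $|\zeta|^2=t$. It is nondecreasing in $t$. The probability measure $d\nu:=(1+\sigma)^2te^{-(1+\sigma)t}\,dt$ satisfies $\int\bar H\,d\nu=c$. Since $\phi'(ct)$ is nonincreasing, Chebyshev's integral inequality gives
\begin{align*}
  \E[\phi'(cT)R]&=(1+\sigma)^{-2}\int\phi'(ct)\bar H(t)\,d\nu
  \leq c\,(1+\sigma)^{-2}\int\phi'(ct)\,d\nu\\
  &\leq c\int_0^\infty\phi'(ct)\,te^{-t}\,dt .\qedhere
\end{align*}
\end{proof}

\subsection{Reduction to complex lines}
We use the following theorem of Klartag \cite[Theorem 3.3]{Kla}, stated for hypersurfaces and in our normalization of Gaussian measure.

\begin{quote}
\emph{Let $f$ be entire on $\C^n$, with $f(0)=0$ and with $0$ a regular value. Then the law of $Z$ is a mixture of laws of vectors $a+\zeta u$, where $a,u\in\C^n$ satisfy $f(a)=0$ and $|u|\leq1$.}
\end{quote}

\begin{proposition}\label{prop:main}
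Let $\sigma\geq0$, and let $\psi:\C^n\to[0,\infty)$ be smooth, with $\sigma|z|^2-\psi(z)$ plurisubharmonic. Let $f$ be a random entire function, independent of $Z$, with $f(0)=0$. Put $R:=|f(Z)|^2e^{-\psi(Z)}$. Let $\rho\geq0$ be a random variable of mean one on the same probability space, with
\[
  \E\big(\sqrt{\rho}-\sqrt{R}\,\big)^2\leq\eta^2,\qquad0\leq\eta\leq1 .
\]
Set $c:=(1+\sigma)^2(1+\eta)^2$. Then every $K$-Lipschitz test function satisfies
\begin{equation}\label{eq:comparison}
  \E\phi(\rho)\leq\E\phi(cT)+3K\eta .
\end{equation}
In particular, $\delta_\rho(t)\geq-(c-1)-3\eta$ for all $t>0$.
\end{proposition}

\begin{proof}
The triangle and Cauchy--Schwarz inequalities give $\E R\leq(1+\eta)^2$ and $\E|\rho-R|\leq\eta(2+\eta)\leq3\eta$. So \eqref{eq:comparison} will follow from
\begin{equation}\label{eq:needle}
  \E\phi(R)\leq J(\E R),\qquad J(m):=\E\phi\big((1+\sigma)^2mT\big).
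\end{equation}
The function $J$ is concave, so \eqref{eq:needle} is preserved under mixtures. We may therefore assume that $f$ is deterministic.

We may also assume that $0$ is a regular value of $f$. Indeed, the map $(z,b)\mapsto f(z)+\sum b_jz_j$ is a submersion where $z\neq0$. By Sard's theorem, for almost every $b\in\C^n$, the function $f(z)+\sum b_jz_j$ has no critical zero away from the origin. The origin is a critical point for only one $b$. Since $\psi\geq0$, the corresponding variables $R$ converge in $L^1$ as $b\to0$, and \eqref{eq:needle} passes to the limit.

By Klartag's theorem, it now suffices to prove \eqref{eq:needle} with $Z$ replaced by $a+\zeta u$, where $f(a)=0$ and $|u|\leq1$. Write $f(a+\zeta u)=\zeta f_1(\zeta)$ with $f_1$ entire. Then $R=|\zeta|^2e^{-\sigma|\zeta|^2}H(\zeta)$, where
\[
  H(\zeta):=|f_1(\zeta)|^2\exp\big(\sigma|\zeta|^2-\psi(a+\zeta u)\big).
\]
The exponent is subharmonic, because $\partial_\zeta\partial_{\bar\zeta}\,\psi(a+\zeta u)\leq\sigma|u|^2\leq\sigma$. Hence $H$ is subharmonic, and Lemma~\ref{lem:one-variable} gives \eqref{eq:needle}.

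For the last assertion, take $\phi(x)=\min(x,t)$ and use $\E\phi(cT)\leq\E\phi(T)+c-1$.
\end{proof}

\subsection{Translates of subharmonic functions}
Let $B_r\subset\C$ be the disc of radius $r$ about the origin, with its uniform probability measure.

\begin{lemma}\label{lem:translate}
There is an absolute constant $r\in(0,1/2)$ such that every subharmonic function $v\not\equiv-\infty$ on $\C$ satisfies
\[
  \|v(\cdot+r)-v\|_{L^4(B_1)}\leq\tfrac12\|v\|_{L^4(B_3)}.
\]
\end{lemma}

\begin{proof}
Normalize $\|v\|_{L^4(B_3)}=1$. Testing against a cutoff function shows that the Riesz measure $\mu$ of $v$ satisfies $\mu(B_2)\ll1$. Write $v=\int_{B_2}\log|\cdot-w|\,d\mu(w)+v_0$. Then $v_0$ is harmonic on $B_2$ with $\|v_0\|_{L^1(B_2)}\ll1$, so its gradient is $O(1)$ on $B_{3/2}$. By Minkowski's inequality,
\[
  \|v(\cdot+r)-v\|_{L^4(B_1)}\ll r+\big\|\log|\cdot+r|-\log|\cdot|\big\|_{L^4(B_3)}.
\]
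The right side tends to zero with $r$.
\end{proof}

\section{Global preliminaries}\label{sec:global}

\subsection{Lattices and measures}
Put $G:=\Sp_{2g}(\R)$, $n:=g(g+1)/2$ and $e(x):=e^{2\pi ix}$. Vectors are rows unless stated otherwise. An element $M\in G$ determines a point $\tau=X+iY:=M\cdot i1_g$ of the Siegel upper half-space, and hence a principally polarized abelian variety $A=\C^g/(\Z^g\tau+\Z^g)$. For $v=(a,b)\in\Z^{2g}$, the squared length of the period $a\tau+b$ under the Riemann form is
\[
  Q_\tau(v):=aYa^t+(aX+b)Y^{-1}(aX+b)^t=|vM|^2 .
\]
Siegel's mean value formula holds for symplectic lattices (see \cite{BS} and the introduction of \cite{KY}): for measurable $f\geq0$,
\begin{equation}\label{eq:siegel}
  \int_{\Sp_{2g}(\Z)\backslash G}\ \sum_{v\in\Z^{2g}\setminus\{0\}}f(vM)\,dM=\int_{\R^{2g}}f .
\end{equation}
If $f(x)=f_0(\pi|x|^2)$, then the right side equals $\int_0^\infty f_0(t)\,t^{g-1}\,dt/(g-1)!$.

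\subsection{The Fourier expansion of $|\theta|^2$}
For $p,q\in\R^g$, put
\begin{equation}\label{eq:theta}
  \theta:=\sum_{m\in\Z^g+p}e\big(\tfrac12m\tau m^t+mq^t\big),\qquad
  \rho:=\det(2Y)^{1/2}\,|\theta|^2 .
\end{equation}
Up to a factor depending only on $\tau$, this $\rho$ is the squared norm of the Riemann theta function at the point $p\tau+q$ of $A$. The next identity is classical. For its interpretation as a change of polarization in the Weil representation, and its use in decomposing $|\theta|^2$ on $\mathrm{SL}_2$, see Nelson \cite{Nel}.

\begin{lemma}\label{lem:fourier}
Let $\xi$ be the column vector $(q,-p)^t$. Then
\begin{equation}\label{eq:fourier}
  \rho=\sum_{v=(a,b)\in\Z^{2g}}(-1)^{ab^t}\,e^{-\pi|vM|^2/2}\,e(v\xi).
\end{equation}
\end{lemma}

\begin{proof}
Write the summation variables in $\theta$ and $\bar\theta$ as $r+a/2$ and $r-a/2$, with $a\in\Z^g$ and $r\in\Z^g+p+a/2$. This gives
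\[
  |\theta|^2=\sum_ae(aq^t)\,e^{-\pi aYa^t/2}\sum_re(aXr^t)\,e^{-2\pi rYr^t}.
\]
By Poisson summation, the inner sum equals
\[
  \det(2Y)^{-1/2}\sum_{b\in\Z^g}e\big(-b(p+a/2)^t\big)\,e^{-\pi(aX+b)Y^{-1}(aX+b)^t/2}.\qedhere
\]
\end{proof}

The constant term in \eqref{eq:fourier} is $1$, so \eqref{eq:theta} agrees with \eqref{eq:rho}. By Parseval's identity and \eqref{eq:siegel},
\begin{equation}\label{eq:beta}
  \beta(A):=\int_A\rho^2=\sum_{v\in\Z^{2g}}e^{-\pi Q_\tau(v)},\qquad\int_{\Ag}\beta=2 .
\end{equation}

The principal congruence subgroup $\Gamma(2)$ acts on pairs $(M,\xi)$ by left multiplication in both entries, and this action preserves \eqref{eq:fourier}. Thus $\rho$ is a smooth function on the probability space
\[
  \X:=\Gamma(2)\backslash\big(G\times(\R/\Z)^{2g}\big).
\]
The group $G$ acts on $\X$ by right multiplication on $M$, preserving the measure. For functions of $\rho$, we have $\int_{\X}=\int_{\Ag}\int_A$.

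\subsection{The Laplacian}
Let $\Delta$ and $\nabla$ be the Laplacian and gradient in the variable $\tau$, with $\xi$ fixed, for the invariant K\"ahler metric $\tr(Y^{-1}d\tau\,Y^{-1}d\bar\tau)$. Define
\[
  S:=\rho+\frac2n\Delta\rho .
\]

\begin{lemma}\label{lem:laplacian}
We have $|\nabla\rho|^2=\frac n2\,\rho S$ and $\int_{\X}(S-1)^2=1/n$.
\end{lemma}

\begin{proof}
We first claim that for $v\in\R^{2g}$ and $Q:=Q_\tau(v)$,
\begin{equation}\label{eq:laplace}
  \Delta\log\det Y=-n,\qquad\Delta Q=(g+1)Q,\qquad|\nabla Q|^2=Q^2 .
\end{equation}
The action of $G$ changes $\log\det Y$ by pluriharmonic functions, and the stabilizer of $i1_g$ is transitive on spheres in $\R^{2g}$. So it suffices to check \eqref{eq:laplace} at $\tau=i1_g$, with $Q=(Y^{-1})_{11}$. Let $E_1,\dots,E_n$ be an orthonormal basis of the real symmetric matrices for the trace form, so that $\sum E_j^2=\frac{g+1}{2}1_g$. In the holomorphic coordinates $\tau=i1_g+\sum(x_j+iy_j)E_j$, the Laplacian at the origin is $\sum(\partial_{x_j}^2+\partial_{y_j}^2)$. With $y:=\sum y_jE_j$, the claim follows from
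\[
  \log\det Y=\tr y-\tfrac12\tr y^2+\dotsb,\qquad Q=1-y_{11}+(y^2)_{11}+\dotsb .
\]

Since $\theta$ is holomorphic in $\tau$, we get $\Delta\log\rho=-n/2$ wherever $\rho\neq0$. This is the first assertion at such points. Where $\rho=0$, both of its sides vanish.

Next, put $t:=\pi Q$. By \eqref{eq:laplace}, $\Delta e^{-t/2}=\big(\frac14t^2-\frac{g+1}{2}t\big)e^{-t/2}$. The Fourier expansion of $S$ is therefore obtained by multiplying the terms of \eqref{eq:fourier} by $P(\pi|vM|^2)$, where
\[
  P(t):=1-\frac{2t}{g}+\frac{t^2}{g(g+1)} .
\]
By Parseval's identity and \eqref{eq:siegel}, $\int_{\X}(S-1)^2$ is the integral of $P^2$ against $e^{-t}t^{g-1}\,dt/(g-1)!$. The $j$th moment of this measure is $g(g+1)\dotsm(g+j-1)$, so $P$, $tP$ and $t^2P$ have integrals $0$, $0$ and $2$. Hence $P^2$ has integral $2/(g(g+1))=1/n$.
\end{proof}

\subsection{Stein's identity}
The differential equation used in the next proof is the usual Stein equation for the exponential law; see \cite{CFR}.

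\begin{lemma}\label{lem:stein}
Let $\phi\in C^2[0,\infty)$ have bounded first and second derivatives, and put $\chi(x):=\E\phi(T)-\E\phi(x+T)$. Then
\[
  \Big|\int_{\X}\phi(\rho)-\E\phi(T)\Big|\leq n^{-1/2}\,\|\chi'(\rho)\|_{L^2(\X)} .
\]
\end{lemma}

\begin{proof}
We have $\chi(0)=0$, and $\chi'$ and $\chi''$ are bounded. Integration by parts gives $\chi'-\chi=\phi-\E\phi(T)$. Choose $\Psi$ with
\[
  \Psi'(x)=\chi(x)/x=\int_0^1\chi'(sx)\,ds .
\]
Then $\Psi'$ and $\Psi''$ are bounded and continuous. By Lemma~\ref{lem:laplacian},
\begin{equation}\label{eq:chain}
  \frac2n\Delta\Psi(\rho)=\Psi'(\rho)(S-\rho)+\Psi''(\rho)\rho S=\chi'(\rho)S-\chi(\rho).
\end{equation}

We check that \eqref{eq:chain} has integral zero. On functions of $\tau$, the operator $\Delta$ is a sum of squares of elements $D$ of the Lie algebra of $G$. The Fourier coefficients of $D\rho$ and $D^2\rho$ are, up to sign, Schwartz functions of $vM$. By \eqref{eq:siegel}, both functions lie in $L^2(\X)$. Hence $u:=D\Psi(\rho)$ and $Du$ lie in $L^1(\X)$. Fubini's theorem and the invariance of the measure give
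\[
  \int_{\X}Du=\int_{\X}\big(u(x\exp D)-u(x)\big)\,dx=0 .
\]

It follows that
\[
  \int_{\X}\phi(\rho)-\E\phi(T)=\int_{\X}\big(\chi'(\rho)-\chi(\rho)\big)=\int_{\X}\chi'(\rho)(1-S).
\]
Now apply the Cauchy--Schwarz inequality and Lemma~\ref{lem:laplacian}.
\end{proof}

\subsection{Bounds for the logarithm}
Let $\ell(A)$ be the length of a shortest nonzero period of $A\in\Ag$.

\begin{lemma}\label{lem:log}
With an absolute implied constant,
\[
  \|\log\rho\|_{L^2(A)}\ll1+\beta(A)^{1/4}\,g/\ell(A)^2 .
\]
\end{lemma}

\begin{proof}
Write $A=\C^g/\Lambda$ in coordinates where the Riemann form is standard, and put $\ell:=\ell(A)$. The function $u:=\log\rho+2I(A,\Theta)$ lies in $L^4(A)$ and has mean zero, and $u+\pi|z|^2$ is plurisubharmonic.

Let $h\in\C^g$, and let $r$ be as in Lemma~\ref{lem:translate}. For almost every $x\in A$, that lemma applies to
\[
  v(w):=u(x+wh/r)+\pi|wh/r|^2 .
\]
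Taking $L^4$-norms in $x$, we obtain
\[
  \|u(\cdot+h)-u\|_4\leq\tfrac12\|u\|_4+O(|h|^2).
\]
Define $\mathcal{P}u:=\E\,u(\cdot+Z/\ell)$, with $Z$ Gaussian in $\C^g$. Since $\E|Z|^2=g$, it follows that
\[
  \|\mathcal{P}u-u\|_4\leq\tfrac12\|u\|_4+O(g/\ell^2).
\]

As the polarization is principal, the characters of $A$ are $e(\Im\langle z,\lambda\rangle)$ for $\lambda\in\Lambda$. The operator $\mathcal{P}$ multiplies such a character by $e^{-\pi^2|\lambda|^2/\ell^2}$. So $\mathcal{P}-\int_A$ has norm at most $e^{-\pi^2}$ on $L^2$, and at most $2$ on $L^\infty$. By the Riesz--Thorin theorem, $\|\mathcal{P}u\|_4\leq\frac14\|u\|_4$. Therefore
\[
  \|u\|_4\ll g/\ell^2 .
\]

By the Paley--Zygmund inequality, the set where $\rho\geq1/2$ has measure at least $1/(4\beta(A))$. On that set, $u\geq2I-\log2$. Hence $0\leq2I\leq\log2+(4\beta(A))^{1/4}\|u\|_4$. Since $\beta(A)\geq1$, the lemma follows.
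\end{proof}

\begin{lemma}\label{lem:log-average}
Let $g\geq5$ and $C\geq1$. Let $\mu$ be a probability measure on $\Ag$. Suppose that for each $r>0$, the $\mu$-average number of nonzero periods of squared length at most $r$ does not exceed $C(\pi r)^g/g!$. Then
\[
  \int\|\log\rho\|_{L^2(A)}^2\,d\mu(A)\ll C .
\]
In particular, $\|\log\rho\|_{L^2(\X)}\ll1$.
\end{lemma}

\begin{proof}
By \eqref{eq:beta} and partial summation, $\int\beta\,d\mu\leq1+C$. Moreover,
\[
  \mu\{g/\ell^2\geq x\}\leq C(\pi g/x)^g/g!\leq C(\pi e/x)^g .
\]
Since $g\geq5$, this gives $\int(g/\ell^2)^4\,d\mu\ll C$. Now square the bound in Lemma~\ref{lem:log} and apply the Cauchy--Schwarz inequality. By \eqref{eq:siegel}, the invariant measure satisfies the hypothesis with $C=1$.
\end{proof}

\subsection{Random sections}\label{sec:random}
We recall a standard upper bound. Consider a space of sections of a hermitian line bundle over a compact manifold with a probability measure. Let $s_1,\dots,s_d$ be an orthonormal basis, and put $b:=d^{-1}\sum\|s_j\|^2$. Let $Z$ be Gaussian in $\C^d$, and set $s:=\sum Z_js_j/|Z|$. This section has norm one. For each $x$, the variable $\|s(x)\|^2\cdot|Z|^2/d$ has the law of $b(x)T$. The factor $|Z|^2/d$ has mean one and is independent of $s$, so Jensen's inequality gives $\E\Phi(\|s(x)\|^2)\leq\E\Phi(b(x)T)$. Hence some section of norm one satisfies
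\begin{equation}\label{eq:random}
  \int\Phi(\|s\|^2)\leq\int\E\Phi(b(x)T)\,dx .
\end{equation}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Let $F$ be the field, and let $Z$ be an independent Gaussian in $\C^g$. Define $\sigma>0$ by $(1+\sigma)^g=g^8$, and put
\[
  f(z):=F\big(\sqrt{\sigma/\pi}\,z\big)-F(0),\qquad\psi(z):=\sigma|z|^2 .
\]
By stationarity, we may take $\rho=|F(\sqrt{\sigma/\pi}\,Z)|^2e^{-\sigma|Z|^2}$. In the notation of Proposition~\ref{prop:main},
\[
  \E\big(\sqrt\rho-\sqrt R\,\big)^2\leq\E|F(0)|^2\cdot\E e^{-\sigma|Z|^2}=(1+\sigma)^{-g}=g^{-8}.
\]
So the proposition applies with $\eta=g^{-4}$ and
\[
  c=g^{16/g}(1+g^{-4})^2=1+O(g^{-1}\log g).
\]
This proves \eqref{eq:order}.

Next, apply \eqref{eq:comparison} to $\phi(x):=\log(x+g^{-2})$, for which $K=g^2$. We get
\[
  \E\log\rho\leq\log c+\E\log(T+g^{-2})+3g^{-2}.
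\]
Since $\E\log(T+g^{-2})=-\gamma+O(g^{-2}\log g)$, this proves \eqref{eq:log}.

Finally, $\int_0^\infty\delta_\rho(t)\,dt=\frac12\E\rho^2-1$. The negative part of $\delta_\rho(t)$ is at most $e^{-t}$ by definition, and is $O(g^{-1}\log g)$ by \eqref{eq:order}. Splitting at $t=\log g$, we find that its integral is $O(g^{-1}(\log g)^2)$. This proves \eqref{eq:fourth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:I}]
By \eqref{eq:log}, every $(A,\Theta)\in\Ag$ satisfies
\begin{equation}\label{eq:I-lower}
  I(A,\Theta)\geq\gamma/2-O(g^{-1}\log g).
\end{equation}
Apply Lemma~\ref{lem:stein} to $\phi(x):=\log(x+\eps)$. Uniformly in $\eps>0$,
\[
  |\chi'(x)|\leq\int_0^\infty\frac{e^{-t}\,dt}{x+t}\leq1+\log(1+1/x)\ll1+|\log x| .
\]
By Lemma~\ref{lem:log-average}, $\|\chi'(\rho)\|_{L^2(\X)}\ll1$. Letting $\eps\to0$ and using monotone convergence, we obtain
\begin{equation}\label{eq:I-mean}
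  \int_{\Ag}I=-\frac12\int_{\X}\log\rho=\frac{\gamma}{2}+O\Big(\frac1g\Big).
\end{equation}
The estimate for $I_g$ follows from \eqref{eq:I-lower} and \eqref{eq:I-mean}. So does the second assertion, on applying the identity $|x|=x+2\max(-x,0)$ to $x=I-\gamma/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
By \eqref{eq:order} and Lemma~\ref{lem:fatou},
\begin{equation}\label{eq:liminf}
  \liminf_{g\to\infty}m_g(\Phi)\geq\E\Phi(T).
\end{equation}
Conversely, fix $(A,\mathcal{L})$ and apply \S\ref{sec:random} to $H^0(A,\mathcal{L}^N)$. As $N\to\infty$, the normalized Bergman density $b$ tends uniformly to $1$ \cite{Tia}. By admissibility, $b\mapsto\E\Phi(bT)$ is continuous at $b=1$. So \eqref{eq:random} gives $m_g(\Phi)\leq\E\Phi(T)$ for every $g$, and the first assertion follows.

For the second, view $\rho$ as a random variable on $\X$. Averaging \eqref{eq:fourth} over $\Ag$ and using \eqref{eq:beta}, we see that $\int_0^\infty|\delta_\rho|\to0$. The convex functions $\E(\rho-t)_+$ thus converge to $e^{-t}$, and so do their one-sided derivatives to $-e^{-t}$. Hence $\rho\to T$ in law. The variables $\rho^2$ are uniformly integrable because $\int_{\X}\rho^2=2=\E T^2$. The variables $\log\rho$ are uniformly integrable by Lemma~\ref{lem:log-average}. Therefore
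\[
  \int_{\Ag}\int_A\Phi(\rho)\longrightarrow\E\Phi(T).
\]
By \eqref{eq:liminf}, the negative part of $\int_A\Phi(\rho)-\E\Phi(T)$ tends to zero uniformly on $\Ag$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
Suppose that $(A,\Theta)$ is defined and semistable over a number field $K$. The main theorem of de Jong and Shokrieh \cite{dJS}, due to Autissier \cite{Aut1} in the case of good reduction, states that
\begin{equation}\label{eq:dJS}
  h_F(A)-2g\,h'(\Theta)+g\log(\pi\sqrt2)
  =B(A)+\frac{2}{[K:\Q]}\sum_{\iota:K\to\C}I(A_\iota,\Theta_\iota).
\end{equation}
Here $B(A)$ is a sum of nonnegative terms over the places of bad reduction. The lower bound in the theorem now follows from \eqref{eq:I-lower}.

For the upper bound, fix $g$. Let $A_0/\Q$ be the $g$th power of the curve $y^2=x^3-x$, with the product polarization. Its period lattice is $\Lambda=\Z[i]^g$. For a prime $p$, let $\mu_p$ be the law on $\Ag$ of $A_0/H$, where $H$ is a uniformly chosen Lagrangian subgroup of $A_0[p]$. These quotients have potentially good reduction everywhere, and the Galois group permutes the subgroups $H$. So the average of \eqref{eq:dJS} over $H$ equals $2\int I\,d\mu_p$. In view of \eqref{eq:I-mean}, it remains to show that $\int I\,d\mu_p\to\int_{\Ag}I$ as $p\to\infty$.

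By the equidistribution of Hecke points \cite{COU,EO}, the measures $\mu_p$ converge weakly to the invariant probability measure. The function $I$ is continuous, so it suffices to bound $\int I^2\,d\mu_p$ independently of $p$. The period lattices of the quotients are $p^{-1/2}\Lambda'$, where $p\Lambda\subset\Lambda'\subset\Lambda$ and $\Lambda'/p\Lambda$ is Lagrangian. A vector of $\Lambda\setminus p\Lambda$ lies in a proportion $1/(p^g+1)$ of the lattices $\Lambda'$. Hence the average number of nonzero periods of squared length at most $r$ is bounded by
\[
  p^{-g}\,\#\{\lambda\in\Lambda:0<|\lambda|^2\leq pr\}
  +\#\{\lambda\in\Lambda:0<|\lambda|^2\leq r/p\}\ll_gr^g .
\]
Lemma~\ref{lem:log-average} gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curved}]
(i) By unitary invariance, \eqref{eq:random} holds with $b=1$. So the infimum is at most $\E\Phi(T)$.

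For the lower bound, let $U$ be a Haar-random unitary matrix, and put $F(w):=P((1,w)U)$ for $w\in\C^g$. For each $w$, the variable $|F(w)|^2(1+|w|^2)^{-k}$ has the law of $|P|^2$ on the sphere. Take $\sigma:=g^{-1/3}$ and
\[
  f(z):=F\big(\sqrt{\sigma/k}\,z\big)-F(0),\qquad\psi(z):=k\log(1+\sigma|z|^2/k),
\]
and let $\rho:=|F(\sqrt{\sigma/k}\,Z)|^2e^{-\psi(Z)}$. The complex Hessian of $\psi$ is at most $\sigma$, and
\[
  \E\big(\sqrt\rho-\sqrt R\,\big)^2\leq\E e^{-\psi(Z)}\leq\E\frac{1}{\sigma|Z|^2}=\frac{1}{\sigma(g-1)} .
\]
Proposition~\ref{prop:main} gives $\delta_\rho\geq-O(g^{-1/3})$ uniformly in $k$ and $P$. We conclude by Lemma~\ref{lem:fatou}.

(ii) Identify the complex symmetric $g\times g$ matrices with $\C^n$, so that $|w|^2=\tr w\bar w$. Let $\mathcal{D}$ be the domain $w\bar w<1$. Choose $M$ uniformly in a fundamental domain in $G$ for the given subgroup, and pull $\varphi$ back in weight $k$ by $M$ and the Cayley transform. This yields a random holomorphic function $F$ on $\mathcal{D}$ such that $|F(w)|^2\det(1-w\bar w)^k$ has the law of $\rho$ for every $w\in\mathcal{D}$.

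Let $F=\sum F_j$ be the expansion in homogeneous polynomials, and put $W_j(w):=\E|F_j(w)|^2$. Parseval's identity on circles shows that
\[
  \sum_{j\geq0}W_j(w)\,t^j=\det(1-tw\bar w)^{-k}\qquad(w\in\mathcal{D},\ |t|\leq1).
\]
Thus $W_j(w)$ is the $j$th complete symmetric polynomial in $k$ copies of the eigenvalues of $w\bar w$. In particular, $W_j(w)\leq(k|w|^2)^j$. By homogeneity, this holds for all $w\in\C^n$.

Fix $L>0$ and an integer $N\geq1$, and let $g\to\infty$. Put
\[
  \sigma:=L/n,\qquad w:=\sqrt{\sigma/k}\,Z,\qquad f(Z):=\sum_{j=1}^NF_j(w),\qquad\psi(z):=\sigma|z|^2 .
\]
Let $\Omega$ be the event that $\big|k|w|^2-L\big|\leq g^{-1/4}$ and $w\bar w\leq g^{-1/4}$. Its probability tends to one, because $k|w|^2$ has mean $L$ and variance $L^2/n$, and $\E\tr\big((w\bar w)^2\big)\ll\sigma^2g^3\ll L^2/g$. Realize $\rho$ as $|F(w)|^2\det(1-w\bar w)^k$ on $\Omega$, and as $|F(0)|^2$ elsewhere. Since $F$ is independent of $Z$, this variable has the correct law.

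On $\Omega$, we have $\det(1-tw\bar w)^{-k}=e^{tL}+o(1)$, uniformly in $k$ and in complex $|t|\leq1$. Hence $W_j(w)=L^j/j!+o(1)$, and both $\det(1-w\bar w)^k$ and $e^{-\psi(Z)}$ equal $e^{-L}+o(1)$. These two weights and the event $\Omega$ are unchanged when $Z$ is multiplied by a scalar of modulus one. Parseval's identity therefore gives
\[
  \E\big[1_\Omega(\sqrt\rho-\sqrt R\,)^2\big]\leq1-e^{-L}\sum_{j=1}^N\frac{L^j}{j!}+o(1).
\]
Since $W_j(w)e^{-k|w|^2}\leq j!$, the complement of $\Omega$ contributes at most
\[
  \E\big[1_{\Omega^c}(\rho+R)\big]\leq\Big(1+\sum_{j=1}^Nj!\Big)\,\mathbb{P}(\Omega^c)=o(1).
\]
Given $\eta\in(0,1)$, choose $L$ large and then $N$ large. Proposition~\ref{prop:main} then applies with this $\eta$ for all large $g$, and $\sigma\to0$. As $\eta$ is arbitrary, $\delta_\rho\geq-o(1)$ uniformly in the form, the weight and the subgroup. Lemma~\ref{lem:fatou} completes the proof.
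\end{proof}

\end{document}
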